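# Shell first, compactify last: a short proof that tropical hypersurfaces are shellable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balla, Joswig and Weis proved that the truncation and the tropical toric compactification of a tropical hypersurface are shellable. We give a short, self-contained proof. We shell the unbounded complex itself, and then show that every shelling of a polyhedral complex survives both compactifications.

## 1. Introduction

Let $A\subset\mathbb Z^d$ be finite and affinely spanning, and let
$$f(x)=\min_{u\in A}f_u(x),\qquad f_u(x)=\omega(u)+\langle u,x\rangle,\qquad \omega(u)\in\mathbb R.$$
The regions of linearity of $f$ and their faces form the *normal complex* of $f$. Its $(d-1)$-skeleton is the *tropical hypersurface* of $f$.

**Theorem.** *Let $X$ be a tropical hypersurface, or any skeleton of the boundary of a pointed polyhedron. Then the truncation and the tropical toric compactification of $X$ are shellable regular CW complexes. Moreover, the boundary of either compactification of a pointed polyhedron has a shelling in which the facets at infinity come last.*

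**Previous work.** The hypersurface statements are the main results of Balla, Joswig and Weis [BJW, Theorems 24 and 25]. For polyhedra, see their Proposition 4 and Corollaries 7, 13 and 14. The case of polytopes goes back to Bruggesser and Mani [BM]. The toric compactification of a cone is covered by Björner's result on interval posets [B, Theorem 6.1].

The proof in [BJW] is the only earlier proof of the full theorem that I know. It compactifies first. Starting from the Bruggesser–Mani theorem, it constructs further lines to control the bounding facets. It passes from truncations to toric compactifications using shellings of stars in a dual cone. It then proves a skeleton theorem for each compactification. Finally, it compares each compactification of the normal complex with that of a polyhedron one dimension higher.

**What is new.** We reverse the order of operations.

1. The boundary of a pointed polyhedron is shellable without being compactified (Lemma 1).
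2. Hence so are its skeleta, by the ordinary skeleton argument (Lemma 2).
3. Every shelling of a polyhedral complex is a shelling of both compactifications (Lemma 3).

Taking skeleta does not commute with compactifying, which is why [BJW] needs two special skeleton theorems. Here skeleta and projections are taken before any cells at infinity exist. The special skeleton theorems and the comparisons of compactifications therefore disappear. Lemma 3 is also more general than the theorem, since it applies to arbitrary shellable polyhedral complexes.

No shellability result is quoted, not even that of Bruggesser and Mani, but several ideas are borrowed. Lemma 1 adapts their induction on visible facets (see [Z, §8.2]), and Lemma 2 is standard (compare [BW]). Sweeping from a point of the bounding facet, and listing the facets at infinity last in an order taken from the dual cone, both occur in [BJW].

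That the compactifications are regular CW complexes is used without proof in [BJW]. It is independent of the shelling argument, and we verify it in the appendix.

## 2. Shelling before compactifying

All complexes are finite. All polyhedra are nonempty and *pointed*, meaning that they contain no line. Thus a polyhedron $Q$ of positive dimension has a facet. We write $\partial Q$ for its complex of proper faces and $\operatorname{rec}Q$ for its recession cone.

**Definition.** Let $X$ be a pure $k$-dimensional polyhedral complex or regular CW complex. An ordering $F_1,\dots,F_m$ of its $k$-cells is a *shelling* if $k\le0$, or if the following holds for every $j$.

> **(S)** The set $F_j\cap(F_1\cup\dots\cup F_{j-1})$ is the union of an initial segment of some shelling of $\partial F_j$, and it is nonempty if $j>1$.

For regular CW complexes this is Björner's definition [B], and it implies Definition 1 of [BJW]. It depends only on the face poset, where it is called a recursive coatom ordering [BW]. So it makes sense for unbounded cells too.

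**Lemma 1.** *The boundary of every pointed polyhedron $P$ is shellable.*

*Proof.* Place $P$ in the hyperplane $x_0=1$ of a vector space. Choose a linear form $a$ that is positive on $\operatorname{rec}P\setminus\{0\}$. Put $h=cx_0-a$, with $c$ so large that $h>0$ at all vertices of $P$.

Let $Q$ be a face of $P$ of positive dimension, and put $\operatorname{cone}Q=\mathbb R_{\ge0}Q$. Write its facet inequalities as $\ell_G\ge0$, with $\ell_G$ linear on $\operatorname{span}Q$. A vector $p\in\operatorname{span}Q$ *sees* the facet $G$ if $\ell_G(p)<0$. Call $p$ *admissible* for $Q$ if $h(p)\ge0$ or $Q$ is bounded. We use two observations.

**(a)** A point $x\in Q$ lies in a facet seen by $p$ if and only if $x+\varepsilon p\notin\operatorname{cone}Q$ for all small $\varepsilon>0$. Indeed, near $x$ the cone is cut out by the $\ell_G$ that vanish at $x$.

**(b)** An admissible $p$ that sees no facet lies in $\operatorname{cone}Q$. Indeed, it satisfies all facet inequalities of the cone over the polytope $Q\cap\{h\ge0\}$.

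We prove the following by induction on $\dim Q$. The lemma is the case $Q=P$, $p=0$.

**Claim.** *If $p$ is admissible for $Q$, then some shelling of $\partial Q$ begins with the facets seen by $p$.*

This is trivial for $\dim Q=1$, so let $\dim Q\ge2$. Choose $o$ in the relative interior of $Q$. If $Q$ is unbounded, then $h$ takes both signs on $Q$, and we choose $o$ with $h(o)=0$.

Add to $p$ a small generic vector of the cone over $Q\cap\{h\ge0\}$. This preserves admissibility and the set of facets seen, and it makes the ratios $t_G=\ell_G(p)/\ell_G(o)$ distinct. Number the facets $G_1,\dots,G_m$ so that $t_1<\dots<t_m$. Those seen by $p$ come first. Put
$$p_j=p-t_jo,\qquad\text{so that}\qquad \ell_i(p_j)=(t_i-t_j)\,\ell_i(o).$$
Then $p_j$ lies in $\operatorname{span}G_j$ and sees exactly the facets $G_1,\dots,G_{j-1}$ of $Q$. It is admissible for $G_j$, because $h(p_j)=h(p)$ when $Q$ is unbounded.

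Apply (a) to both $Q$ and $G_j$. Since $\operatorname{cone}G_j=\operatorname{cone}Q\cap\operatorname{span}G_j$, we get
$$G_j\cap(G_1\cup\dots\cup G_{j-1})=\text{the union of the facets of }G_j\text{ seen by }p_j.$$
By induction, these facets begin a shelling of $\partial G_j$. If $j>1$, then $\ell_1(p_j)<0$, so $p_j\notin\operatorname{cone}G_j$ and the union is nonempty by (b). This is (S). ∎

**Lemma 2.** *Every skeleton of a shellable polyhedral complex is shellable.*

*Proof.* It suffices to go down one dimension, from a shelling $F_1,\dots,F_m$ of dimension at least $2$. For $j=1,\dots,m$ in turn, list the facets of $F_j$ in the order given by (S). Skip the initial segment, which has been listed already.

When a facet $G$ of $F_j$ is listed, the union of its predecessors meets $F_j$ exactly in the facets that precede $G$ in $\partial F_j$. Also, $G$ can be first in $\partial F_j$ only if $j=1$. So $G$ inherits (S) from the shelling of $\partial F_j$. ∎

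## 3. Compactifying

Let $X$ be a polyhedral complex in $\mathbb R^n$. A bar denotes either of the following compactifications.

**Truncation.** Let $B$ be a closed convex set that contains the vertices of $X$ in its interior and meets every cell in a bounded set. This covers both the convex bodies and the half-spaces used in [BJW]. The cells of $\overline X$ are the sets $\overline Q=Q\cap B$ for $Q\in X$, together with $Q\cap\partial B$ for unbounded $Q$. We call the latter the *facet at infinity* of $\overline Q$.

**Tropical toric compactification** ([OR, Lemma 3.9], [KSW]). Assume that the recession cones of the cells form a fan. For a face $\tau$ of $\operatorname{rec}Q$, let $Q/\tau$ be the image of $Q$ in $\mathbb R^n/\operatorname{span}\tau$. Then
$$\overline Q=\coprod_\tau Q/\tau .$$
The polyhedron $Q/\tau$ has the pointed recession cone $(\operatorname{rec}Q)/\tau$. Its faces are the $E/\tau$, where $E$ is a face of $Q$ with $\tau\subseteq\operatorname{rec}E$. The cells of $\overline X$ are the sets $[Q,\tau]=\overline{Q/\tau}$, and
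$$[E,\sigma]\subseteq[Q,\tau]\iff E\subseteq Q\text{ and }\sigma\supseteq\tau.$$
The *facets at infinity* of $\overline Q$ are the $[Q,\rho]$, where $\rho$ is an extreme ray of $\operatorname{rec}Q$.

In both compactifications, the other facets of $\overline Q$ are the $\overline G$ for the facets $G$ of $Q$. In both we have
$$\overline E\cap\overline F=\overline{E\cap F}\qquad(E,F\in X).\tag{1}$$
This is clear for truncations. In the toric case, suppose that $x\in E$ and $y\in F$ agree modulo the span of a common face $\tau$ of their recession cones. Then $x+v=y+w$ for some $v,w\in\tau$, and this point lies in $E\cap F$.

To order the toric facets at infinity, let $D(Q)$ be the cone of linear forms on $\operatorname{span}(\operatorname{rec}Q)$ that are nonnegative on $\operatorname{rec}Q$. It is pointed, and its faces are
$$D(Q)\cap\tau^\perp=D(Q/\tau),$$
with inclusions reversed. Call an order of the facets $[Q,\rho]$ *good* if the corresponding order of the $D(Q/\rho)$ is a shelling of $\partial D(Q)$. Good orders exist by Lemma 1. A truncation has at most one facet at infinity, and there the only order counts as good.

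**Lemma 3.** *The following hold for either compactification.*

1. *If $G_1,\dots,G_m$ is a shelling of $\partial Q$, then $\overline G_1,\dots,\overline G_m$, followed by the facets at infinity in any good order, is a shelling of $\partial\overline Q$.*
2. *If $F_1,\dots,F_m$ is a shelling of $X$, then $\overline F_1,\dots,\overline F_m$ is a shelling of $\overline X$.*

*Proof.* By equation (1), part 1 for the cells $F_j$ turns (S) for $X$ into (S) for $\overline X$. So part 1 in dimension $k$ implies part 2 in dimension $k$.

We prove part 1 by induction on $\dim Q$. It is trivial for $\dim Q\le1$, so let $\dim Q\ge2$. Part 2 for $X=\partial Q$ shows that $\overline G_1,\dots,\overline G_m$ satisfy (S). It remains to check the facets at infinity.

*Truncation.* The facet at infinity meets its predecessors in its whole boundary. Its faces correspond to the unbounded faces of $Q$. So do those of the polytope $Q\cap\{h=0\}$, with $h$ as in Lemma 1. Its boundary is therefore nonempty, and shellable by Lemma 1.

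*Toric case.* Let $\rho_1,\dots,\rho_s$ give the good order, and put $R=Q/\rho_j$. A cell $[E,\tau]$ of $\overline R$ lies in an earlier facet if and only if
$$E\ne Q,\qquad\text{or}\qquad D(Q/\tau)\subseteq D(Q/\rho_j)\cap\bigcup_{i<j}D(Q/\rho_i).$$
Cells of the first kind make up the compactifications of all the facets of $R$. There is at least one such facet, since $\dim R\ge1$. By (S), the intersection on the right is the union of an initial segment of a shelling of $\partial D(R)$. So cells of the second kind make up an initial segment of a good order of the facets at infinity of $\overline R$. By Lemma 1 and part 1 for $R$, all these facets together begin a shelling of $\partial\overline R$. ∎

**Proof of the Theorem.** The statements about polyhedra follow from Lemmas 1–3.

The polyhedron $\{(x,z):z\le f(x)\}$ is pointed because $A$ is affinely spanning. Its boundary complex projects isomorphically onto the normal complex of $f$. By Lemmas 1 and 2, the tropical hypersurface is shellable. Its recession cones form a subfan of the normal fan of $\operatorname{conv}A$. By Lemma 3, the same order shells both compactifications. ∎

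## 4. Two by-products

**Explicit orders.** Discard the terms of $f$ whose regions $R_u$ are not full-dimensional. Choose $y$ so that the values $f_u(y)$ are distinct. Then *ordering the regions by increasing $f_u(y)$ shells the normal complex*, and hence both of its compactifications.

Indeed, a point $x\in R_u$ lies in an earlier region exactly when some term that ties with $f_u$ at $x$ is smaller at $y$. This says that the segment from $x$ to $y$ leaves $R_u$ at once, that is, $x$ lies in a facet seen by $y$. Such a facet exists if $R_u$ is not first, since then $y\notin R_u$. Now apply the Claim, with $c$ so large that $h(y)\ge0$.

For $y=(K^d,\dots,K)$ with $K$ large, this is the lexicographic order of the exponents. So [BJW, Theorem 33] extends from tropical hyperplane arrangements to all tropical polynomials.

**Other complexes.** Any order of the facets of a simplicial cone is a shelling. Hence a fan over a pure shellable simplicial complex is shellable in our sense, and Lemma 3 shells its toric compactification. By [BDNPP], this applies to Bergman fans of matroids with any nested set structure, taken modulo lineality.

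## Appendix. The cells are balls

Place a polyhedron $Q$ in $x_0=1$, choose $h$ as in Lemma 1, and let $Q'$ be the polytope $Q\cap\{h\ge0\}$. We construct two homeomorphisms:

- from $Q\cap B$ to $Q'$, taking cells to faces;
- from the toric $\overline Q$ to $Q'$, taking $\operatorname{relint}Q$ onto $\operatorname{relint}Q'$.

Every toric cell is itself the compactification of a polyhedron, so this proves regularity in both cases.

Let $C$ be the closure of $\operatorname{cone}Q$. Its nonzero faces correspond to the faces $E$ of $Q$ and the nonzero faces $\sigma$ of $\operatorname{rec}Q$. Choose $v_\sigma\in\operatorname{relint}\sigma$. Choose $b_E\in\operatorname{relint}E$ so close to a vertex that $b_E\in\operatorname{int}B$ and $h(b_E)>0$. These vectors define a barycentric subdivision of $C$. Thus every point of $Q$ has a unique expression
$$b+\sum_\sigma t_\sigma v_\sigma,$$
where $b$ is a convex combination of the $b_E$, all $t_\sigma\ge0$, and the faces of $C$ with positive coefficients form a chain. Denote this point by $(b,t)$. The smallest face of $Q$ containing it depends only on $b$. Put $|t|=\sum t_\sigma$ and $M=\{(b,t):|t|\le1\}$.

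*Truncation.* For $|t|=1$, the ray $\lambda\mapsto(b,\lambda t)$ lies in $Q$ and starts in $\operatorname{int}B$. By convexity it crosses $\partial B$ exactly once, at a parameter depending continuously on $(b,t)$. Rescaling these rays gives a homeomorphism $M\to Q\cap B$. It respects the faces of $Q$ and takes $\{|t|=1\}$ onto $Q\cap\partial B$. The same construction for the half-space $h\ge0$ gives $M\cong Q'$.

*Toric case.* Extend each linear form $u$ that is nonnegative on $\operatorname{rec}Q$ to a function $\overline Q\to\mathbb R\cup\{\infty\}$. On $Q/\tau$ it is induced by $u$ if $u$ vanishes on $\tau$, and it is $\infty$ otherwise. The topology of $\overline Q$ is the coarsest one making these functions continuous. It is Hausdorff.

Let $Z$ be the compact space of pairs $(b,t)$ as above, now allowing $t_\sigma\in[0,\infty]$. Given such a pair, let $\tau$ be the largest cone with $t_\tau=\infty$, or $\tau=\{0\}$ if there is none. Define $\alpha:Z\to\overline Q$ and $\beta:Z\to M$ by
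$$\alpha(b,t)=b+\sum_{\sigma\supsetneq\tau}t_\sigma v_\sigma\ \in Q/\tau,$$
$$\beta(b,t)=(b,s),\qquad s_\sigma=(1-e^{-t_\sigma})\prod_{\eta\supsetneq\sigma}e^{-t_\eta}.$$
The map $\beta$ is clearly continuous. So is $\alpha$, because $u(\alpha(b,t))=u(b)+\sum_{u(v_\sigma)>0}t_\sigma u(v_\sigma)$.

Both maps are onto, and each identifies two points exactly when they have the same $b$, $\tau$ and $(t_\sigma)_{\sigma\supsetneq\tau}$. For $\alpha$, this holds because the vectors chosen for the faces strictly containing $\tau$ define a barycentric subdivision of $C/\tau$. For $\beta$, solve for $t$ from the top of the chain downwards, using
$$1-\sum_{\eta\supseteq\sigma}s_\eta=\exp\Bigl(-\sum_{\eta\supseteq\sigma}t_\eta\Bigr),$$
and stop if this number reaches $0$.

Thus $\overline Q$ and $M\cong Q'$ are the same quotient of $Z$. Both $\operatorname{relint}Q$ and $\operatorname{relint}Q'$ correspond to the pairs with $b\in\operatorname{relint}Q$ and all $t_\sigma$ finite. ∎
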